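\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cof}{cof}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Products of elliptic random matrices: a short proof]{A short proof of the limit law for products of independent elliptic random matrices}
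\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke, Renfrew, Soshnikov and Vu \cite{ORSV} proved that the empirical spectral distribution of a product of $m>1$ independent elliptic random matrices, each with a low rank perturbation, converges almost surely to the $m$-th power of the circular law. We give a short, self-contained proof of their theorem. It uses no Littlewood--Offord theory and no truncation. Its main point is that the least singular value is much easier to bound at one of many nearby shifts than at a prescribed shift.

The same proof covers two Wigner matrices, and it shows that all but one of the factors may be symmetric or skew-symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an $N\times N$ matrix with eigenvalues $\lambda_1(M),\dots,\lambda_N(M)$, listed with multiplicity. Its \emph{empirical spectral distribution} (ESD) is the probability measure
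\[
\mu_M:=\frac1N\sum_{i=1}^N\delta_{\lambda_i(M)}.
\]
Convergence of ESDs will always mean weak convergence.

Suppose that $Y_N$ has independent and identically distributed (iid) entries of mean zero and variance one. Then the ESD of $N^{-1/2}Y_N$ converges almost surely to the \emph{circular law}, the uniform distribution on the unit disk. Tao and Vu \cite{TV} proved this in full generality, after work of Girko \cite{Gcirc}, Bai \cite{Bai}, G\"otze and Tikhomirov \cite{GTcirc} and others; the survey \cite{BC} gives the history.

For a product of $m$ independent matrices of this kind, the limit is the image $F_m$ of the circular law under $z\mapsto z^m$. Its density is
\[
\frac{1}{m\pi}|z|^{2/m-2}\,\mathbf 1_{\{|z|\le1\}}.
\]
G\"otze and Tikhomirov \cite{GTprod} obtained this limit for the expected ESD, and almost sure versions are due to Bordenave \cite{B} and to O'Rourke and Soshnikov \cite{OS}. Burda, Janik and Waclaw \cite{BJW}, who studied Gaussian factors, found that the limit survives correlations between the $(i,j)$ and $(j,i)$ entries. O'Rourke, Renfrew, Soshnikov and Vu \cite{ORSV} proved this for general entries. Their theorem is the subject of this note.

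\section{Results}

The following ensemble goes back to Girko \cite{Gell}.

\begin{definition}[Real elliptic random matrix]
A real $N\times N$ random matrix $Y$ is \emph{elliptic with atom variables} $(\xi_1,\xi_2),\zeta$ if the pairs $(Y_{ij},Y_{ji})$ with $i<j$ are copies of $(\xi_1,\xi_2)$, the entries $Y_{ii}$ are copies of $\zeta$, and all these pairs and diagonal entries are independent.
\end{definition}

\begin{assumption}\label{ass}
For some $\tau>0$ and each $1\le k\le m$:
\begin{enumerate}[(i)]
\item $\xi_{k,1}$ and $\xi_{k,2}$ have mean zero, variance one and finite moments of order $2+\tau$;
\item $\zeta_k$ is centered and square integrable;
\item the correlation $\rho_k:=\E[\xi_{k,1}\xi_{k,2}]$ lies in $(-1,1)$.
\end{enumerate}
\end{assumption}

We give a new proof of the main theorem of \cite{ORSV}.

\begin{theorem}[O'Rourke--Renfrew--Soshnikov--Vu]\label{thm:main}
Fix $m>1$. For each $N$, let $Y_{N,1},\dots,Y_{N,m}$ be independent $N\times N$ real elliptic random matrices whose atom variables $(\xi_{k,1},\xi_{k,2}),\zeta_k$ satisfy Assumption \ref{ass}. Let $A_{N,1},\dots,A_{N,m}$ be deterministic complex $N\times N$ matrices such that, for some $\eps>0$,
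\begin{equation}\label{eq:A}
\rank A_{N,k}=O(N^{1-\eps}),\qquad \|A_{N,k}\|_2=O(N^2),
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Then, almost surely, the ESD of
\[
P_N:=N^{-m/2}(Y_{N,1}+A_{N,1})\cdots(Y_{N,m}+A_{N,m})
\]
converges to $F_m$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:A} is the one stated in \cite{ORSV}. It contains the case $\|A_{N,k}\|_2^2=O(N^2)$ that appears in the proofs there. We assume nothing about the joint law of matrices of different sizes.
\end{remark}

\begin{remark}
G\"otze, Naumov and Tikhomirov \cite{GNT} need only uniformly integrable second moments, but they treat unperturbed factors and convergence in probability. Recent work of Han \cite{Han} on polynomials in iid or Wigner matrices, and of Han and Song \cite{HS} on the elliptic law, assumes bounded densities. Theorem \ref{thm:main} allows discrete entries, for which the least singular value is the main obstacle.
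\end{remark}

The proof uses Assumption \ref{ass}(iii) in an essential way only once, and this gives a little more.

\begin{theorem}\label{thm:wigner}
Theorem \ref{thm:main} remains true if Assumption \ref{ass}(iii) is replaced by either of the following:
\begin{enumerate}[(a)]
\item $|\rho_k|<1$ for at least one $k$;
\item $m=2$, both $Y_{N,1}$ and $Y_{N,2}$ are symmetric, and $A_{N,1}=A_{N,2}=0$.
\end{enumerate}
\end{theorem}

Case (b), with diagonal entries distributed like the others, is in \cite{ORSV}. Case (a) is part of a conjecture made there.

\subsection{Overview and outline}
We use the linearization of \cite{BJW,OS,ORSV}. Put $n:=mN$ and $X_k:=N^{-1/2}(Y_{N,k}+A_{N,k})$, and form the $n\times n$ matrix
\[
Z=Z_N:=\begin{bmatrix}
0&X_1&&\\
&\ddots&\ddots&\\
&&0&X_{m-1}\\
X_m&&&0
\end{bmatrix}.
\]

\begin{theorem}\label{thm:circ}
In the setting of Theorem \ref{thm:main}, $\mu_Z$ converges almost surely to the circular law.
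\end{theorem}

Section \ref{sec:main} deduces Theorem \ref{thm:main} from this. By Girko's Hermitization \cite{Gcirc}, Theorem \ref{thm:circ} requires two things: the distribution of the singular values of $Z-z$, and a lower bound for the smallest one.

We find the distribution in Section \ref{sec:res}. As in \cite{GNT}, we pass to Gaussian entries. A change of signs then removes the $\rho_k$ from the self-consistent equation of \cite{ORSV}. What is left is a system in $2m$ positive numbers, whose stability is elementary.

The main simplification is in Section \ref{sec:lsv}. In \cite{ORSV} the lower bound is imported from Nguyen and O'Rourke \cite{NO}, whose proof needs inverse Littlewood--Offord theorems for linear and bilinear forms and a count of arithmetically structured vectors. We use instead that the bound is needed only for almost every $z$. On a line, the shifts at which a given column of $(Z-z)^{-1}$ is huge form at most $n$ intervals. If their total length is not tiny, they contain a long run of consecutive points of a fixed grid. Such a run forces about $\log^2N$ linearly independent conditions on one row and one column of $Z$. The resulting probability, $e^{-c\log^2N}$, beats the union bound over the grid. The estimate obtained is weaker than that of \cite{NO}, but it suffices.

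Section \ref{sec:complete} combines the two results by one integration. This replaces the Kolmogorov distance estimate and the Fourier argument of \cite{ORSV}. Section \ref{sec:wigner} proves Theorem \ref{thm:wigner}.

\subsection{A remark on the sources of the method}
Section \ref{sec:res} uses standard devices: concentration through rank bounds (see \cite{BC}), Lindeberg replacement \cite{Ch}, and Gaussian integration by parts (see \cite{HT}). In Section \ref{sec:lsv}, Lemma \ref{lem:ball} is a quantitative form of an observation of Odlyzko \cite{Od}. The expansion of a determinant as a bilinear form, and its decoupling, come from Costello, Tao and Vu \cite{CTV} and are also used in \cite{NO}. Lemmas \ref{lem:krylov} and \ref{lem:indep} are related in the way the Kalman and Hautus tests of control theory are; see \cite{LO} for those tests in random matrix theory. Sah, Sahasrabudhe and Sawhney \cite{SSS} have a different way around sharp least singular value bounds, for independent entries and convergence in probability. We do not know of an earlier use of runs of shifts for this purpose.

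\subsection{Notation}
We take $N$ large and, without loss of generality, $\tau\le1$. The constants $C,c>0$, and those implied by $O(\cdot)$, may depend on $m$, the atom variables and the constants in \eqref{eq:A}. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ for the singular values of $M$. A scalar added to a matrix stands for a multiple of the identity. We abbreviate $Y_{N,k}$ to $Y_k$ and put $[N]:=\{1,\dots,N\}$. Rows and columns of $Z$ are indexed by $\Zm\times[N]$, so that $Z_{(k,i),(k+1,j)}=(X_k)_{ij}$.

We quote three textbook facts.
\begin{itemize}
\item (McDiarmid \cite{McD}) If a real function $f$ of $N$ independent random elements changes by at most $b$ when one of them is changed, then $\Prob(|f-\E f|\ge x)\le2e^{-2x^2/(Nb^2)}$.
\item (Nets) For $0<r<1$, the unit sphere of a normed space of real dimension $p$ has an $r$-net with at most $(3/r)^p$ points.
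\item (Weyl) Every square matrix satisfies $\sum_i\log_+|\lambda_i|\le\sum_i\log_+\sigma_i$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Assume Theorem \ref{thm:circ}. The matrix $Z^m$ is block diagonal, and its blocks are the $m$ cyclic rotations of the product $P_N=X_1\cdots X_m$. They all have the same characteristic polynomial. Thus $\mu_{P_N}=\mu_{Z^m}$ is the image of $\mu_Z$ under the continuous map $z\mapsto z^m$, and it converges almost surely to $F_m$. \qed

\section{The Stieltjes transform on the imaginary axis}\label{sec:res}

For $z\in\C$ and $t>0$, let
\[
\psi_N(z,t):=\frac1n\sum_{i=1}^n\frac{t^2}{t^2+\sigma_i(Z-z)^2}.
\]
Let $s=s(z,t)$ be the positive solution of
\begin{equation}\label{eq:s}
s(t+s)+|z|^2\frac{s}{t+s}=1.
\end{equation}
The left side vanishes at $s=0$, exceeds $1$ at $s=1$, and has positive derivative in $s$. So $s$ is unique, lies in $(0,1)$, and is smooth in $t$.

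\begin{theorem}\label{thm:bulk}
There is $\kappa>0$ such that, with probability $1-O(N^{-2})$, we have $\|Z\|\le N^3$ and
\[
|\psi_N(z,t)-ts(z,t)|\le N^{-\kappa}\qquad\text{for all }|z|\le2N^3,\quad 0<t\le N^4.
\]
\end{theorem}

The norm bound follows from Markov's inequality, as $\E\|Z\|_2^2=O(N^3)$. Since $\psi_N$ is positive and nondecreasing in $t$, and $0<ts<t$, it is enough to obtain an error $O(N^{-c})$ in the range
\[
t\ge t_0:=N^{-\tau/12}.
\]
Lemmas \ref{lem:conc} and \ref{lem:mean} do this. They use the matrices
\[
K:=\begin{bmatrix}0&Z-z\\-(Z-z)^*&0\end{bmatrix},\qquad R:=(t+K)^{-1}.
\]
As $K$ is skew-Hermitian, $\|R\|\le1/t$. Divide these matrices into $N\times N$ blocks, labelled $1,\dots,m,\bar1,\dots,\bar m$, and write $\av{M}:=N^{-1}\tr M$ for a block $M$. From $R=(t-K)(t^2-K^2)^{-1}$ we get
\[
\av{R^{aa}}>0,\qquad \psi_N=\frac{t}{2m}\sum_a\av{R^{aa}}.
\]
If $Z$ changes by a matrix of rank $r$, then $R$ changes by a matrix of rank at most $2r$ and norm at most $2/t$. Hence
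\begin{equation}\label{eq:rank}
t\av{R^{ab}}\text{ changes by at most }4r/N.
\end{equation}

\subsection{Concentration}

\begin{lemma}\label{lem:conc}
With probability $1-O(N^{-2})$, $\psi_N-\E\psi_N=O(N^{-1/4})$ uniformly for $|z|\le2N^3$ and $t_0\le t\le N^4$.
\end{lemma}

\begin{proof}
Group the entries $(Y_k)_{ij}$ by the value of $\max(i,j)$. The $N$ groups are independent, and changing one alters $Z$ by rank at most $2m$. By \eqref{eq:rank} and McDiarmid's inequality,
\begin{equation}\label{eq:conc}
\Prob\bigl(t|\av{R^{ab}}-\E\av{R^{ab}}|\ge x\bigr)\le4e^{-cNx^2}.
\end{equation}
Take $x=N^{-1/4}$ and a union bound over a grid of $N^{O(1)}$ points $(z,t)$ with mesh $1/N$. This suffices because $\psi_N$ is $O(1/t_0)$-Lipschitz for $t\ge t_0$.
\end{proof}

\subsection{The expectation}

\begin{lemma}\label{lem:mean}
We have $\E\psi_N=ts+O(N^{-\eps}+N^{-\tau/4})$, uniformly for $z\in\C$ and $t\ge t_0$.
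\end{lemma}

\begin{proof}
By \eqref{eq:rank} we may assume that every $A_{N,k}$ is zero. Put $\theta:=1/(t\sqrt N)$.

\emph{Step 1: Gaussian entries.}
A derivative of $\psi_N$ of order $1\le r\le3$ in the entries of the $Y_k$ is a sum of $O(1)$ terms $\pm\frac{t}{2n}\tr(RE_1R\cdots E_rR)$, where each $E_i$ has rank two and norm $N^{-1/2}$. It is therefore $O(\theta^r/N)$. As a function of one pair $\xi=((Y_k)_{ij},(Y_k)_{ji})$, then, $\psi_N$ differs from its quadratic Taylor polynomial at $0$ by
\[
O\bigl(N^{-1}\min\{\|\theta\xi\|^2,\|\theta\xi\|^3\}\bigr)=O\bigl(N^{-1}\|\theta\xi\|^{2+\tau}\bigr).
\]
Replace the pairs, one at a time, by centered Gaussian pairs with the same covariance. Replace each diagonal entry by a centered Gaussian of variance $1+\rho_k$, at a cost $O(\theta/N)$. In total $\E\psi_N$ changes by $O(N\theta^{2+\tau}+\theta)=O(N^{-\tau/4})$. We may now assume that $X_k$ is Gaussian, with $N\,\E(X_k)_{ij}(X_k)_{pq}=\delta_{ip}\delta_{jq}+\rho_k\delta_{iq}\delta_{jp}$. For deterministic $M$ this gives
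\begin{equation}\label{eq:cov}
\E X_kMX_k^\T=\av M+\rho_kM^\T/N,\qquad \E X_kMX_k=\rho_k\av M+M^\T/N.
\end{equation}
The same formulas hold with $X_k$ and $X_k^\T$ exchanged.

\emph{Step 2: the correlations drop out.}
Write $K=K_0+\Xi$ with $K_0:=\E K$, and let $\Sigma(M):=-\E[\Xi M\Xi]$ for deterministic $M$. Gaussian integration by parts gives $\E[\Xi R]=\E[\Sigma(R)R]$, so
\begin{equation}\label{eq:dyson}
\E\bigl[(t+K_0+\Sigma(R))R\bigr]=\Id.
\end{equation}
The matrix $X_k$ occurs only in the blocks $\Xi^{ab}=X_k$ and $\Xi^{ba}=-X_k^\T$, where $a=k$ and $b=\overline{k+1}$. By \eqref{eq:cov}, up to an error of norm $O(1/(Nt))$, $\Sigma(R)$ is the direct sum over these $m$ pairs $(a,b)$ of
\[
\begin{bmatrix}\av{R^{bb}}&-\rho_k\av{R^{ba}}\\-\rho_k\av{R^{ab}}&\av{R^{aa}}\end{bmatrix}.
\]
Conjugate $K$ by the diagonal matrix that is $-1$ on the blocks $k,\bar k$ and $1$ elsewhere. Since $m>1$, this changes the signs of $X_{k-1}$ and $X_k$ and nothing else, so it preserves the law of $K$. It also changes the signs of $R^{ab}$ and $R^{ba}$. Hence these two blocks have mean zero.

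Put $u_k:=t+\E\av{R^{kk}}$ and $v_k:=t+\E\av{R^{\bar k\bar k}}$. Let $\Lambda$ be the diagonal matrix equal to $v_{k+1}$ on block $k$ and to $u_{k-1}$ on block $\bar k$. By \eqref{eq:conc}, $\E\|t+\Sigma(R)-\Lambda\|=O(\theta)$. Since $\Lambda\ge t$ and $K_0$ is skew-Hermitian, $\|(\Lambda+K_0)^{-1}\|\le1/t$. Thus \eqref{eq:dyson} gives $\E R=(\Lambda+K_0)^{-1}+O(\theta/t^2)$. The matrix $K_0$ couples only $k$ with $\bar k$, so inverting a $2\times2$ matrix yields
\begin{equation}\label{eq:system}
\Bigl|u_k-t-\frac{1}{v_{k+1}+|z|^2/u_{k-1}}\Bigr|\le\eta t,\qquad
\Bigl|v_k-t-\frac{1}{u_{k-1}+|z|^2/v_{k+1}}\Bigr|\le\eta t,
\end{equation}
where $\eta=O(N^{-1/2}t^{-4})=o(1)$.

\emph{Step 3: stability.}
With $w:=t+s$, equation \eqref{eq:s} reads $s=1/(w+|z|^2/w)$. Let $\lambda\ge1$ be the least number such that all $u_k,v_k$ lie in $[w/\lambda,\lambda w]$. The two fractions in \eqref{eq:system} then lie in $[s/\lambda,\lambda s]$. Some $u_k$ or $v_k$ equals $\lambda w$ or $w/\lambda$, so
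\[
\lambda(t+s)\le t+\lambda s+\eta t\qquad\text{or}\qquad (t+s)/\lambda\ge t+s/\lambda-\eta t.
\]
In either case $\lambda\le1+2\eta$. Therefore $|\E\psi_N-ts|\le2\eta t(t+1)=O(N^{-1/4})$.
\end{proof}

\section{Least singular value bound}\label{sec:lsv}

\begin{theorem}\label{thm:lsv}
For almost every $z\in\C$, almost surely,
\[
\sigma_n(Z-z)\ge\exp(-C\log^3N)\qquad\text{for all large }N.
\]
\end{theorem}

Throughout this section,
\[
\ell:=\lceil\log^2N\rceil,\qquad d:=m\ell,\qquad \delta:=N^{-31d}.
\]
The numerical exponents are not important. What matters is that $e^{-c\ell}$ is smaller than every power of $N$, while $N^{O(\ell^4)}=e^{o(N)}$.

\subsection{A small ball estimate}
The next lemma is the only anti-concentration estimate we need.

\begin{lemma}\label{lem:ball}
Let $(x_i,y_i)$, $1\le i\le p\le N$, be independent, each distributed as $(\xi_{k,1},\xi_{k,2})$ or as $(\xi_{k,2},\xi_{k,1})$. Let $L,L'$ be complex matrices of the same size, with $p$ columns and $\sigma_r(L)\ge\sigma>0$. Then there is a deterministic set $J$ of at most $r$ indices such that, for every vector $v$,
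\[
\Prob\bigl(\|Lx+L'y-v\|\le\sigma/N\bigm|(x_i,y_i)_{i\notin J}\bigr)\le e^{-cr}.
\]
\end{lemma}

\begin{proof}
Since $|\rho_k|<1$, the support of $(x_i,y_i)$ contains three points that are not collinear. A thin enough strip cannot meet small disks around all three. So for some $c_0>0$,
\begin{equation}\label{eq:strip}
\Prob(|x_i+\beta y_i-\gamma|\le c_0)\le1-c_0\qquad\text{for all }\beta,\gamma\in\R.
\end{equation}
We choose $J=\{i_1,\dots,i_{\lceil r/2\rceil}\}$ greedily. Let $V_j$ be the span of the columns $i_1,\dots,i_{j-1}$ of both $L$ and $L'$. As $\dim V_j<r$, the projection of $L$ onto $V_j^\perp$ has norm at least $\sigma$. Choose a column $i_j$ of $L$ whose projection has length $\alpha_j\ge\sigma/\sqrt N$, and let $e_j$ be the unit vector along that projection. Then
\[
\Re\, e_j^*(Lx+L'y-v)=\alpha_j(x_{i_j}+\beta_jy_{i_j}-\gamma_j),
\]
where $\beta_j$ is deterministic and $\gamma_j$ does not involve the pairs $i_1,\dots,i_j$. Reveal the pairs in $J$ from last to first, and apply \eqref{eq:strip} at each step.
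\end{proof}

\subsection{Linear independence at different shifts}
For a polynomial $q$, let $\|q\|$ be the sum of the moduli of its coefficients. For $I\subset[N]$, put $S:=\Zm\times I$. Let $B$ be $Z$ with the rows and columns in $S$ deleted. For $i\in S$, let $\mathbf b_i$ be column $i$ of $Z$ with the coordinates in $S$ deleted.

\begin{lemma}\label{lem:krylov}
With probability $1-O(N^{-2})$, we have $\|Z\|\le N^3$ and
\begin{equation}\label{eq:krylov}
\Bigl\|\sum_{i\in S}q_i(B)\mathbf b_i\Bigr\|\ge N^{-5d}\max_{i\in S}\|q_i\|
\end{equation}
for all $I$ with $1\le|I|\le2\ell^2$ and all polynomials $q_i$ of degree less than $d$.
\end{lemma}

\begin{proof}
On the event of Theorem \ref{thm:bulk}, each of the matrices $B$ has the following property: for every $z\in\C$,
\begin{equation}\label{eq:regular}
\|(B-z)v\|\ge\frac{1+|z|}{N^4}\|v\|\quad\text{on a subspace of codimension at most }\frac N{4d}.
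\end{equation}
For $|z|>2N^3$ this follows from $\|B\|\le N^3$. For $|z|\le 2N^3$, at most $2n\psi_N(z,3/N)=o(N/d)$ singular values of $Z-z$ lie below $3/N$. Take the span of the other right singular vectors, and impose the $2|S|$ conditions that $v$ and $Zv$ vanish on $S$. This gives \eqref{eq:regular}.

Fix $I$ and a family $(q_i)$ with $\max_i\|q_i\|=1$. Let the maximum be attained at $i_0=(k+1,j)$. Condition on a matrix $B$ satisfying \eqref{eq:regular}, and on the $\mathbf b_i$ with $i\ne i_0$. Factor $q_{i_0}(x)=\beta\prod_\nu(x-z_\nu)$ and note that $|\beta|\prod_\nu(1+|z_\nu|)\ge1$. Applying \eqref{eq:regular} to each factor shows that $\|q_{i_0}(B)v\|\ge N^{-4d}\|v\|$ on a subspace of codimension at most $N/4$. Thus the columns of $q_{i_0}(B)$ indexed by $\{k\}\times([N]\setminus I)$ form a matrix with at least $N/2$ singular values of size $N^{-4d}$ or more.

The random part of $\mathbf b_{i_0}$ occupies exactly these coordinates, and its entries are $N^{-1/2}(Y_k)_{pj}$ for $p\notin I$. Their mirror entries lie in deleted rows. So they are independent of each other and of the conditioning. Lemma \ref{lem:ball}, with $L'=0$, shows that the left side of \eqref{eq:krylov} exceeds $N^{-4d-2}$, except with probability $e^{-cN}$.

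The families $(q_i)$ form a space of dimension $O(\ell^3)$, whose unit sphere has an $N^{-9d}$-net of size $N^{O(\ell^4)}$. There are $N^{O(\ell^2)}$ sets $I$. Take a union bound over both. When $\|Z\|\le N^3$, the left side of \eqref{eq:krylov} is $|S|N^{3d}$-Lipschitz in $(q_i)$, so \eqref{eq:krylov} follows on the whole sphere.
\end{proof}

After reversing the order of its blocks, $Z^\T$ is a matrix of the same kind as $Z$. Let $\mathcal G$ be the event that the conclusion of Lemma \ref{lem:krylov} holds for both $Z$ and $Z^\T$. Then $\Prob(\mathcal G^c)=O(N^{-2})$.

Let $\omega$ be a primitive $m$-th root of unity. Call a list of points $z_l$ \emph{separated} if $|z_l|\le N$ and the numbers $\omega^rz_l$, for distinct pairs $(l,r)$ with $0\le r<m$, are at least $N^{-5}$ apart. Eigenvectors for distinct eigenvalues are linearly independent. The next lemma says that this persists when the eigenvector equation fails in a few coordinates and we see only the other coordinates of one block.

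\begin{lemma}\label{lem:indep}
Suppose that $\mathcal G$ holds, that $z_1,\dots,z_\ell$ are separated, and that $|I|\le\ell^2+1$. Let $g_1,\dots,g_\ell\in\C^n$ be such that each $(Z-z_l)g_l$ is supported in $\Zm\times I$. Then for every $k$, the matrix $L:=(g_l(k,i))_{l\le\ell,\,i\notin I}$ satisfies
\[
\sigma_\ell(L)\ge N^{-15d}\min_l\|g_l\|.
\]
The same holds with $Z^\T$ in place of $Z$.
\end{lemma}

\begin{proof}
We may assume $\min_l\|g_l\|=1$. Let $\gamma\in\C^\ell$ be a unit vector, and let $f$ be the projection of $\sum_l\gamma_lg_l$ onto block $k$. We must show that the part of $f$ outside $S=\Zm\times I$ has norm at least $N^{-15d}$.

Let $\Omega$ be the diagonal matrix equal to $\omega^{k'}$ on block $k'$, for each $k'$. Then $(Z-\omega z)\Omega=\omega\Omega(Z-z)$, and
\[
f=\sum_{l=1}^{\ell}\sum_{r=0}^{m-1}\frac{\gamma_l\omega^{-rk}}{m}\,\Omega^rg_l .
\]
Call these $d$ summands $f_\alpha$, and call the corresponding points $\omega^rz_l$ by the names $w_\alpha$. Each $(Z-w_\alpha)f_\alpha$ is supported in $S$. For some $\beta$ and some coordinate $i_0$ we have $|f_\beta(i_0)|\ge1/(m\sqrt{\ell n})\ge1/N$. Adding one element to $I$ only strengthens the claim, so we may assume $i_0\in S$ and $|I|\le2\ell^2$.

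Let a tilde denote deletion of the coordinates in $S$. The rows of $(Z-w_\alpha)f_\alpha$ outside $S$ give
\[
(B-w_\alpha)\tilde f_\alpha=-\sum_{i\in S}f_\alpha(i)\,\mathbf b_i.
\]
With $p(x):=\prod_\alpha(x-w_\alpha)$, it follows that
\[
p(B)\tilde f=-\sum_{i\in S}q_i(B)\mathbf b_i,\qquad q_i(x):=\sum_\alpha f_\alpha(i)\frac{p(x)}{x-w_\alpha}.
\]
By separation,
\[
\|q_{i_0}\|\ge N^{-d}|q_{i_0}(w_\beta)|=N^{-d}|f_\beta(i_0)p'(w_\beta)|\ge N^{-6d}.
\]
Since $\|p(B)\|\le N^{4d}$, inequality \eqref{eq:krylov} gives $\|\tilde f\|\ge N^{-15d}$.
\end{proof}

\subsection{Runs of bad shifts}
Let $\cof_a(z)\in\C^n$ be the vector of cofactors of row $a$ of $Z-z$. Call $z$ \emph{$a$-bad} if
\[
|\det(Z-z)|<\delta\|\cof_a(z)\|.
\]
When $z$ is not an eigenvalue, this means that column $a$ of $(Z-z)^{-1}$ has norm greater than $1/\delta$.

\begin{lemma}\label{lem:run}
Fix a row $a$ and separated points $z_1,\dots,z_{\ell^2}$. The probability that $\mathcal G$ holds and all the $z_l$ are $a$-bad is at most $e^{-c\ell}$.
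\end{lemma}

\begin{proof}
Write $a=(k,j)$ and $b:=(k+1,j)$. Condition on everything except the pairs
\[
(x_i,y_i):=((Y_k)_{ji},(Y_k)_{ij}),\qquad i\ne j.
\]
The variable $x_i$ occurs in row $a$ at position $(k+1,i)$, and $y_i$ occurs in column $b$ at position $(k,i)$. Let $M_l$ be $Z-z_l$ with row $a$ and column $b$ deleted; this matrix is now fixed. Let $\mathbf r_l$ and $\mathbf c_l$ be the deleted row and column, without their common entry. Then
\begin{equation}\label{eq:det}
\pm\det(Z-z_l)=Z_{ab}\det M_l-\mathbf r_l^\T(\adj M_l)\mathbf c_l,
\end{equation}
with a sign that depends only on $a$ and $b$. Up to sign, the entries of $\cof_a(z_l)$ are therefore $\det M_l$ and those of $(\adj M_l)\mathbf c_l$. As $|\det M_l|\le\|M_l\|\|\adj M_l\|$, we have $\|\cof_a(z_l)\|\le N^4\|\adj M_l\|$ on $\mathcal G$. So it suffices to bound the conditional probability of
\[
\mathcal B:=\bigl\{|\det(Z-z_l)|<N^4\delta\|\adj M_l\|\text{ for all }l\bigr\}.
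\]
We may assume that no $\adj M_l$ vanishes, and we put $H_l:=\adj M_l/\|\adj M_l\|$. We may also assume that some value of the pairs gives a matrix $Z^\circ$ for which $\mathcal G$ holds. Fix such a $Z^\circ$. It has the same submatrices $M_l$, and we apply Lemma \ref{lem:indep} only to this fixed matrix.

\emph{Step 1: resampling a few pairs.}
Choose a row $h_l^\T$ of $H_l$ with norm at least $n^{-1/2}$, say row $p_l$, and extend it by $h_l(a):=0$. Since $H_lM_l$ is a multiple of the identity, $h_l^\T(Z^\circ-z_l)$ is supported in $\{p_l,b\}$.

Divide the indices $l$ into $\ell$ groups of size $\ell$. For each group, Lemma \ref{lem:indep} for the transpose shows that the matrix $(N^{-1/2}h_l(k,i))$, with $l$ in the group and $i\ne j$, has $\sigma_\ell\ge N^{-15d-2}$. Apply Lemma \ref{lem:ball} to this matrix, acting on $y$, with $L'=0$. Let $J$ be the union of the $\ell$ sets obtained, so that $|J|\le\ell^2$.

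Replace the pairs indexed by $J$ with independent copies, and mark the resulting objects with a prime. The Cauchy--Schwarz inequality, applied to the probability of $\mathcal B$ given the pairs outside $J$, yields
\begin{equation}\label{eq:decouple}
\Prob(\mathcal B)^2\le\Prob(\mathcal B\cap\mathcal B').
\end{equation}
The vector $u:=\mathbf c_l-\mathbf c_l'$ does not depend on $l$. It is supported in $\{k\}\times J$, where its entries are $N^{-1/2}(y_i-y_i')$. Use Lemma \ref{lem:ball} with the new copies held fixed. Except with probability $\ell e^{-c\ell}$, every group then contains an index $l$ with
\[
\|H_lu\|\ge|h_l^\T u|\ge N^{-15d-4}.
\]
This event depends only on the two copies of the pairs in $J$. Condition on values for which it holds, and select one such $l$ from each group.

\emph{Step 2: the remaining pairs.}
For the $\ell$ selected indices, put $g_l:=H_lu$ and extend it by $g_l(b):=0$. Since $M_lg_l$ is a multiple of $u$, the vector $(Z^\circ-z_l)g_l$ is supported in $\Zm\times I$, where $I:=J\cup\{j\}$. By Lemma \ref{lem:indep},
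\[
L:=\bigl(N^{-1/2}g_l(k+1,i)\bigr)_{l\text{ selected},\ i\notin I}\quad\text{satisfies}\quad\sigma_\ell(L)\ge N^{-30d-5}.
\]
Subtract \eqref{eq:det} from its primed version. On $\mathcal B\cap\mathcal B'$ we obtain
\begin{equation}\label{eq:linear}
\bigl|\mathbf r_l^\T g_l+(\mathbf r_l-\mathbf r_l')^\T H_l\mathbf c_l'\bigr|<2N^4\delta\qquad\text{for each selected }l.
\end{equation}
Both $g_l$ and $\mathbf r_l-\mathbf r_l'$ are now fixed. As functions of the pairs $(x_i,y_i)_{i\notin I}$, the $\ell$ expressions in \eqref{eq:linear} therefore form a vector $Lx+L'y-v$, with $L'$ and $v$ fixed. Since $2\sqrt\ell N^4\delta\le N^{-30d-6}$, Lemma \ref{lem:ball} bounds the probability of \eqref{eq:linear} by $e^{-c\ell}$. Now \eqref{eq:decouple} gives $\Prob(\mathcal B)^2\le(\ell+1)e^{-c\ell}$, which proves the lemma with a smaller $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsv}]
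Let $Q\subset\C\setminus\{0\}$ be a closed axis-parallel square of side at most $1$. Countably many such squares cover $\C\setminus\{0\}$. Fix a horizontal segment across $Q$, and mark its points with real part in $N^{-5}\mathbb Z$. When $N$ is large in terms of $Q$, any $\ell^2$ consecutive marked points are separated. By Lemma \ref{lem:run}, outside an event of probability
\[
\Prob(\mathcal G^c)+O(nN^5e^{-c\ell})=O(N^{-2}),
\]
there is no $a$ for which $\ell^2$ consecutive marked points are $a$-bad.

On the line containing the segment, $|\det(Z-z)|^2-\delta^2\|\cof_a(z)\|^2$ is a monic real polynomial of degree $2n$ in $\Re z$. Hence the $a$-bad points of the segment form at most $n$ intervals. Outside the exceptional event, each has length at most $\ell^2N^{-5}$, and the points that are bad for some $a$ have total length at most $n^2\ell^2N^{-5}\le N^{-2}$.

The expected total length is thus $O(N^{-2})$, uniformly over segments. The eigenvalues have length zero. By Fubini's theorem,
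\[
\int_Q\sum_N\Prob\bigl(z\text{ is an eigenvalue of }Z_N\text{ or is $a$-bad for some }a\bigr)\,d^2z<\infty.
\]
For almost every $z$, the Borel--Cantelli lemma now shows that, almost surely, every column of $(Z-z)^{-1}$ has norm at most $1/\delta$ for all large $N$. Then $\sigma_n(Z-z)\ge\delta/\sqrt n\ge\exp(-C\log^3N)$.
\end{proof}

\section{Completing the argument}\label{sec:complete}

\begin{proof}[Proof of Theorem \ref{thm:circ}]
Define
\begin{align*}
U_N(z,t)&:=\frac1{2n}\sum_{i=1}^n\log\bigl(t^2+\sigma_i(Z-z)^2\bigr),\\
U(z,t)&:=\frac12\log\bigl(|z|^2+(t+s)^2\bigr)-\frac{s^2}2.
\end{align*}
Then $\partial_tU_N=\psi_N/t$, and \eqref{eq:s} gives $\partial_tU=s(1+\partial_ts)-s\,\partial_ts=s$.

As $t\downarrow0$, equation \eqref{eq:s} shows that a positive limit point $s_0$ of $s$ satisfies $s_0^2=1-|z|^2$, and that $0$ can be a limit point only if $|z|\ge1$. Hence
\[
U(z,t)\longrightarrow U(z):=\begin{cases}(|z|^2-1)/2,&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}
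\]
In the sense of distributions, $\frac1{2\pi}\Delta U$ is the circular law.

Almost surely, the event of Theorem \ref{thm:bulk} holds for all large $N$. By Fubini's theorem, it is also almost sure that for almost every $z$ the bound of Theorem \ref{thm:lsv} holds for all large $N$. Fix an outcome with both properties.

For fixed $z$, both $U_N(z,N^4)$ and $U(z,N^4)$ equal $4\log N+o(1)$, because $\|Z\|\le N^3$ and $s\le1/t$. Integrating Theorem \ref{thm:bulk} downward from $N^4$ gives
\begin{equation}\label{eq:U}
|U_N(z,t)-U(z,t)|\le N^{-\kappa}\log(N^4/t)+o(1),\qquad 0<t\le N^4,
\end{equation}
where the $o(1)$ does not depend on $t$. Take $t=\exp(-\log^4N)$. The right side tends to zero. For almost every $z$ we also have $t/\sigma_n(Z-z)\to0$, and so $U_N(z,t)-U_N(z,0)\to0$. Thus
\begin{equation}\label{eq:pot}
\int\log|\lambda-z|\,d\mu_Z(\lambda)=U_N(z,0)\longrightarrow U(z)\qquad\text{for almost every }z.
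\end{equation}

We finish in the usual way (compare \cite{TV,BC}). By Weyl's inequality and \eqref{eq:U},
\[
\int\log_+|\lambda|\,d\mu_Z(\lambda)\le U_N(0,1)=O(1).
\]
On a disk $D$, the function $z\mapsto\log|\lambda-z|$ has $L^2$ norm at most $C_D(1+\log_+|\lambda|)$. So $U_N(\cdot,0)$ is bounded in $L^2(D)$, and \eqref{eq:pot} holds in $L^1(D)$ by uniform integrability. Applying $\frac1{2\pi}\Delta$ shows that $\mu_Z$ converges to the circular law as a distribution. All these measures have mass one, so the convergence is weak.
\end{proof}

\section{Proof of Theorem \ref{thm:wigner}}\label{sec:wigner}

The condition $|\rho_k|<1$ was used only for \eqref{eq:strip}. When $L'=0$, we need \eqref{eq:strip} only with $\beta=0$, and then it holds for every nonconstant $x_i$. The one application with $L'\ne0$ is Step 2 of Lemma \ref{lem:run}.

In case (a), that lemma therefore still holds for the rows $a$ in a block $k$ with $|\rho_k|<1$. The proof of Theorem \ref{thm:lsv} then bounds the $k$-th block column $G_k$ of $G:=(Z-z)^{-1}$ by $\exp(C\log^3N)$. The identity $G(Z-z)=\Id$ gives
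\[
|z|\,\|G_{k'+1}\|\le1+\|G_{k'}\|\,\|Z\|\qquad\text{for every }k'.
\]
Going once around the cycle bounds all block columns, so Theorem \ref{thm:lsv} holds.

In case (b), $\det(Z-z)=\det(z^2-X_1X_2)$. This is unchanged when one factor is transposed, provided the other is symmetric. Regard the off-diagonal entries in row $j$ and column $j$ of $X_k$ as free variables. Transposing $X_k$ exchanges this row and column and fixes its other entries. Comparing bilinear terms in \eqref{eq:det}, we find
\[
(H_l)_{(k+1,i),(k,p)}=(H_l)_{(k+1,p),(k,i)}\qquad\text{for }i,p\ne j.
\]
Since $x_i=y_i$ and $x_i'=y_i'$, this gives $L'=L$ in Step 2 of Lemma \ref{lem:run}. Thus $Lx+L'y=2Lx$, and the case $L'=0$ of Lemma \ref{lem:ball} applies. Again Theorem \ref{thm:lsv} holds.

In both cases Sections \ref{sec:main}, \ref{sec:res} and \ref{sec:complete} apply unchanged. \qed

\end{document}
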